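\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{coll}{Conclusion}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\R}{\mathbb R}
\begin{document}

\title[Uniqueness of Boussinesq solitary waves]{Uniqueness of solitary waves and their allowed and prohibited velocities for general Boussinesq type fluid models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solitary waves are counted for a four-parameter class of Boussinesq systems which contains the depth-mean, bottom velocity, BBM--BBM and Bona--Smith models. Every supercritical velocity carries exactly one wave of elevation, and this wave is nondegenerate. No other velocity carries one. Neither small amplitude nor a Hamiltonian structure is assumed. This removes the velocity restrictions from Toland's uniqueness theorem for the Bona--Smith system. For the BBM--BBM and Bona--Smith systems there is no other solitary wave with positive water depth, and each wave height selects exactly one speed. Outside the class uniqueness can fail: some coupled BBM systems have two waves of elevation with the same velocity. For the two-parameter model of Chen, Lou and Li all solitary waves are counted, and two families missing from their table are found.

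\vskip.1in
\leftline{\bf \emph{PACS.} 05.45.Yv, 02.30.Hq, 47.35.Fg.}
\end{abstract}
\maketitle

\section{Introduction}

The solitary waves of the Korteweg--de Vries equation $u_t+6uu_x+u_{xxx}=0$ are easy to count. Up to translation there is one for each positive velocity and none for any other. For models of two-way propagation the count is harder, because the travelling wave equations usually have a four dimensional phase space. We consider the Boussinesq systems of Bona, Chen and Saut \cite{BCS},
\begin{equation}\label{sys}
\begin{aligned}
&u_t+uu_x+v_x=d\,u_{xxt}+\gamma\,v_{xxx},\\
&v_t+[(1+v)u]_x=b\,v_{xxt}+\alpha\,u_{xxx},
\end{aligned}
\end{equation}
where $v$ is the surface elevation and $u$ is a horizontal velocity. The constants $a,c$ of \cite{BCS} are $-\alpha,-\gamma$. Three families are of particular interest.

(A). The two-parameter model of Chen, Lou and Li \cite{CLL}: $b=\gamma=0$. Their $(c_1,c_2)$ is $(d,\alpha)$. It equals $(\frac13,0)$ for the depth-mean velocity and $(\frac12,\frac16)$ for the bottom velocity.

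(B). The coupled BBM systems: $\alpha=\gamma=0$, $b=(3\theta^2-1)/6$, $d=(1-\theta^2)/2$, with $\frac13<\theta^2<1$. The case $b=d=\frac16$ is the BBM--BBM system.

(C). The Bona--Smith systems: $\alpha=0$, $b=d=(3\theta^2-1)/6$, $\gamma=\theta^2-\frac23$, with $\frac23\le\theta^2\le1$. The original model \cite{BS} has $\theta=1$.

A \emph{solitary wave} with velocity $s$ is a nonzero smooth solution which depends on $\tau=x-st$ and vanishes at infinity with its derivatives. Translates are identified. With $h=1+v$, such a wave solves
\begin{equation}\label{ode}
\begin{aligned}
bs\,v''-\alpha u''&=F:=sv-hu,\\
ds\,u''-\gamma v''&=G:=su-\tfrac12u^2-v.
\end{aligned}
\end{equation}
By the symmetry $(s,u)\to(-s,-u)$ we take $s\ge0$. The wave is \emph{of elevation} if $v\ge0$. It is \emph{non-cavitating} if the depth $h$ is positive everywhere.

In Ref.~\cite{CLL}, family (A) is reduced to the motion of a particle in a potential, and the allowed and prohibited velocities are tabulated. Planar reductions are also studied in \cite{LS}. They are not available for (B) and (C). For the original Bona--Smith system, Toland proved existence for every $s>1$ \cite{T81} and uniqueness for certain velocities \cite{T84}. His theory \cite{T86} was applied to other systems with $b=d$ in \cite{C00,DM}, with uniqueness again subject to restrictions. Further existence results are in \cite{BC,CJ}, and local uniqueness results are in \cite{CJ,Din}. To our knowledge, uniqueness at all velocities has not been proved for any member of (B) or (C).

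We prove it for the class
\begin{equation}\label{H}
0\le\gamma\le b\le d,\qquad 0\le\alpha\le d,\qquad d>0 .
\end{equation}
This class contains both models named in (A), family (B) for $\theta^2\le\frac23$, and all of (C).

\begin{thm}
Assume \eqref{H}.
\begin{enumerate}
\item[(i)] There is no solitary wave of elevation for $s\le1$, and exactly one for each $s>1$. Its components are positive, even, strictly decreasing for $\tau>0$, and exponentially decaying. It is nondegenerate: every bounded solution of the linearization of \eqref{ode} is a multiple of $(v',u')$.
\item[(ii)] If $s>1$ and $s^2(2d-\alpha)\ge2\alpha$, it is the only non-cavitating solitary wave. This covers all $s>1$ when $\alpha\le2d/3$.
\item[(iii)] If $\alpha=0$, and either $\gamma=0$ or $b=d$, there is no non-cavitating solitary wave with $s\le1$.
\item[(iv)] If $\alpha=0<b$, the height $v(0)$ is a strictly increasing function of $s$ which maps $(1,\infty)$ onto $(0,\infty)$.
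\end{enumerate}
The condition $b\le d$ cannot be dropped. If $\alpha=\gamma=0$, $1<s^2<5/2$ and $b/d$ is large enough (depending on $s$), there are at least two solitary waves of elevation.
\end{thm}

The main assertions in (i) are uniqueness and nondegeneracy. Existence is known in many cases, and here it follows from nondegeneracy by continuation.

We use moving planes \cite{GNN,BuS} and the sliding method \cite{BN}. Maximum principles were applied to \eqref{ode} in \cite{T84,CJ}, and uniqueness for quadratic Schr\"odinger systems is treated in \cite{Lop,CW}. The new step is to combine sliding with two scalar operators whose positivity is forced by the wave itself.

Section 2 treats the waves of elevation for $b>0$. Section 3 deals with slow waves, with the failure of uniqueness, and with family (A), which includes the case $b=0$ of the Theorem. Section 4 is a summary.

\section{Uniqueness of the waves of elevation and their velocity selection}

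{\bf 2.1 The sign of a non-cavitating wave}

In this subsection we assume only $s,d>0$, $b\ge0$ and $0\le\alpha,\gamma\le d$. Put
$$w=s-u,\qquad q=dsu-\gamma v,\qquad D=bds^2-\alpha\gamma .$$
Let $K_\rho=(1-\rho\partial_\tau^2)^{-1}$. It is convolution with the kernel $e^{-|\tau|/\sqrt\rho}/(2\sqrt\rho)$, which has integral one. Since $q''=G$ and $Dv''=dsF+\alpha G$, every solitary wave satisfies
\begin{gather}
q=K_d\big[(d-\gamma)v+\tfrac12du^2\big],\label{q}\\
Dv''=(ds^2-\alpha)v-(dh-\alpha)su-\tfrac12\alpha u^2.\label{v}
\end{gather}
Note that $u\not\equiv0$, for otherwise $bv''=v$ and $v\equiv0$. Let $m=-\inf v\ge0$. Then \eqref{q} gives
\begin{equation}\label{um}
su>-m\quad\text{everywhere}.
\end{equation}
In particular $u>0$ for a wave of elevation. The sum of the equations \eqref{ode} is
\begin{equation}\label{sum}
[(bs-\gamma)v+(ds-\alpha)u]''=(s-1)(u+v)-uv-\tfrac12u^2 .
\end{equation}
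A bounded function on $\R$ cannot be strictly concave, so there is no wave of elevation with $0<s\le1$.

Now let $D\ge0$. If $m=0$, then $v>0$, because the right side of \eqref{v} would be negative at a zero of $v$. If $0<m<1$, then at a minimum point of $v$ we have $h=1-m$ and
$$0\le-(ds^2-\alpha)m-(dh-\alpha)su-\tfrac12\alpha u^2 .$$
When $dh>\alpha$, \eqref{um} shows that the right side is less than $dm(h-s^2)$, so $m<1-s^2$. When $dh\le\alpha$, we have $\alpha>0$ and $0\le\alpha-dh\le\alpha m$. Maximizing over $u$ then gives $0\le-(ds^2-\alpha)m+\frac12\alpha s^2m^2$. We have proved the following.

\begin{coll}\label{sign}
If $D\ge0$, a non-cavitating solitary wave satisfies one of these alternatives:
$$\text{\rm(a)}\ \ u,v>0;\qquad \text{\rm(b)}\ \ 0<m<1-s^2;\qquad \text{\rm(c)}\ \ \alpha>0,\ \ \alpha s^2m\ge2(ds^2-\alpha).$$
\end{coll}

Since $m<1$, only (a) is possible under the hypotheses of part (ii) of the Theorem. Thus (ii) follows from (i).

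\medskip
{\bf 2.2 Comparison of waves and their symmetry}

For the rest of Section 2 we assume \eqref{H}, $b>0$ and $s>1$. Then $D>0$. With $U=(v,u)$, system \eqref{ode} becomes $-U''=f(U)$, where $f$ is quadratic and has the Jacobian
\begin{equation}\label{jac}
f'(U)=\frac1D\begin{pmatrix}\alpha-dsw&dsh-\alpha w\\ bs-\gamma w&\gamma h-bsw\end{pmatrix}.
\end{equation}
The origin is hyperbolic, because
$$s^2(1+bk^2)(1+dk^2)>(1+\gamma k^2)(1+\alpha k^2)\qquad(k\in\R).$$
Hence solitary waves decay exponentially with their derivatives, and so do bounded solutions of the linearized system.

Vector inequalities are meant componentwise. By \eqref{H}, the off-diagonal entries of \eqref{jac} are nonnegative for $U\ge0$ and positive for $U>0$. At $U=0$ the row sums are $-(s-1)(ds+\alpha)/D$ and $-(s-1)(bs+\gamma)/D$. Fix $\delta>0$ such that both row sums are negative on $[0,\delta]^2$.

Let $U$ be a wave of elevation. A function $Y$ vanishing at infinity will be called a \emph{comparison function} for $U$ in either of two cases:
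\begin{itemize}
\item $Y=\tilde U-U$, where $\tilde U\ge0$ is a solution;
\item $-Y''\ge f'(U)Y$.
\end{itemize}
In the first case $-Y''=f'(\frac12(U+\tilde U))Y$, since $f$ is quadratic. Comparison functions obey three principles.

(M1) \emph{If $Y\ge0$ on an interval, then $Y\equiv0$ or $Y>0$ in its interior. In the latter case a component which vanishes at the left end has positive derivative there.}

Indeed, each component satisfies $-Y_j''+CY_j\ge0$ for some $C>0$, so the scalar strong maximum principle and Hopf's lemma apply. If one component vanishes identically, the positive coupling forces the other to vanish too.

(M2) \emph{If $U\in[0,\delta]^2$ on an interval and $Y\ge0$ at its finite ends, then $Y\ge0$ on it.}

Otherwise let $-k<0$ be the least value of the two components, attained by $Y_j$ at an interior point. In the second case, $-Y_j''$ is there at least $-k$ times a row sum. So $-Y_j''>0$, which is impossible at a minimum. In the first case put $\hat U=\min(U,\tilde U)$ at that point. Then
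$$-Y_j''=f_j(\tilde U)-f_j(U)\ge f_j(\hat U)-f_j(U)>0,$$
by the same row sum estimate applied to $f'(\frac12(U+\hat U))(\hat U-U)$.

(M3) \emph{Let $J=\R$ or $J=[\tau_0,\infty)$. For $t$ in an interval, let $Y_t$ be comparison functions for continuously varying translates of $U$, continuous in $t$ in $C^1_{\rm loc}$. If $J$ is a half-line, assume $Y_t(\tau_0)\ge0$ for all $t$. If no $Y_t$ vanishes identically on $J$, and one of them is nonnegative on $J$, then all of them are.}

The set of $t$ with $Y_t\ge0$ on $J$ is closed. At such a $t$, (M1) shows that nonnegativity persists for nearby parameters on any given compact part of $J$. By (M2) it then persists on the tails. So the set is also open.

As a first application take $Y_t(\tau)=U(t-\tau)-U(t+\tau)$ on $[0,\infty)$. It is nonnegative for large $t$ by (M2). It is not nonnegative for very negative $t$, as the point $\tau=-t$ shows. By (M3), $Y_t\equiv0$ for some $t$. This $t$ is unique because $U$ is not periodic, and we translate it to $0$. For $t>0$, (M3) and (M1) give $-2U'(t)=Y_t'(0)>0$. Thus $U$ is even, and $X=-U'$ satisfies
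\begin{equation}\label{X}
-X''=f'(U)X,\qquad X>0\ \text{ on }(0,\infty),\qquad X'(0)>0 .
\end{equation}
The last inequality is (M1) again. From now on all waves are centred at $0$.

\medskip
{\bf 2.3 Two positive operators}

For a wave of elevation define
$$L=-D\partial_\tau^2+dsw-\alpha,\qquad M=-ds\,\partial_\tau^2+w .$$
Their potentials may be negative near the crest. However, \eqref{v} says that
\begin{equation}\label{Lv}
Lv=(d-\alpha)su+\tfrac12\alpha u^2>0 .
\end{equation}
For smooth $y$ of compact support, integration by parts gives
$$\int Dy'^2+(dsw-\alpha)y^2=\int Dv^2\big[(y/v)'\big]^2+\frac{Lv}{v}\,y^2\ \ge\int\frac{Lv}{v}\,y^2 .$$
The inequality extends to $y\in H^1(\R)$ by density and Fatou's lemma. So the quadratic form of $L$ is positive on nonzero $y$. Since $b\le d$, we have $D\le d^2s^2$ and hence $ds\,M\ge L$. Therefore
\begin{equation}\label{Mpos}
\int ds\,y'^2+(s-u)y^2>0,\qquad 0\ne y\in H^1(\R).
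\end{equation}
Both operators are affine in $U$. They therefore remain positive when $U$ is replaced by the mean of two waves. Testing with the negative part of $y$, extended by zero, gives one more principle.

(M4) \emph{Let $P$ be $L$ or $M$, formed with a wave or with the mean of two waves. If $y\in H^1$, $Py\ge0$ on an interval, and $y\ge0$ at its finite ends, then $y\ge0$ on it.}

\medskip
{\bf 2.4 Uniqueness and nondegeneracy}

Consider an even smooth solution $\Phi=(\phi,\psi)\in H^2(\R)$ of
\begin{equation}\label{lin}
bs\,\phi''-\alpha\psi''=w\phi-h\psi,\qquad ds\,\psi''-\gamma\phi''=w\psi-\phi+r,
\end{equation}
in one of the following cases.

\emph{Case 1.} $\Phi=U-\tilde U$ is the difference of two waves of elevation. Then \eqref{lin} holds with $r=0$, and $w,h$ are formed with the mean of the waves.

\emph{Case 2.} The coefficients $w,h$ are formed with one wave $U$, and $r\ge0$, $\alpha r=0$. Then $-\Phi''\le f'(U)\Phi$.

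In both cases $\Phi$ has two properties.

(P1) \emph{If $\Phi(\tau_0)\le0$ for some $\tau_0\ge0$, then $\Phi\le0$ on $[\tau_0,\infty)$.}

(P2) \emph{If $\Phi\le0$ on $\R$, then $\Phi\equiv0$.}

In Case 1 put $Y_t=\tilde U-U(\cdot+t)$. For (P1), $Y_t(\tau_0)>0$ for all $t>0$, and $Y_t\ge0$ on $[\tau_0,\infty)$ for large $t$ by (M2). Apply (M3) and let $t\to0$. For (P2), suppose $\Phi\not\equiv0$. Then no $Y_t$ with $t\in\R$ vanishes identically, and $Y_0\ge0$. By (M3) on $\R$, $\tilde U(-t)\ge U(0)$ for all $t$, which contradicts decay.

In Case 2, for (P1) put $Y_t=tX-\Phi$ with $t>0$. No $Y_t$ vanishes identically on $[\tau_0,\infty)$, since $Y_t(\tau_0)>0$ if $\tau_0>0$, and $Y_t'(0)>0$. For large $t$, \eqref{X} gives $Y_t\ge0$ on a given interval $[\tau_0,R]$, and (M2) gives it beyond $R$ if $R$ is large. Apply (M3) and let $t\to0$. For (P2), suppose $\Phi\not\equiv0$, so that $\Phi<0$ by (M1). The functions $X-t\Phi$, $t>0$, are positive at $0$. For large $t$ they are nonnegative on $\R$, again by (M2). Then (M3) and $t\to0$ give $X\ge0$ on $\R$, which is false.

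Next put $\chi=ds\psi-\gamma\phi$. From \eqref{lin},
\begin{equation}\label{LM}
L\phi=(dsh-\alpha w)\psi,\qquad M\chi=(ds-\gamma w)\phi-ds\,r .
\end{equation}
Both coefficients in parentheses are positive.

Suppose that $\Phi\not\equiv0$ and $\phi(0)\le0$. By (P1) and (P2), $\psi(0)>0$. Let $\tau_1\in(0,\infty]$ be the first positive zero of $\psi$, so that $L\phi>0$ on $(-\tau_1,\tau_1)$. If $\phi(\tau_2)\ge0$ at a finite $\tau_2\in(0,\tau_1]$, then (M4) gives $\phi\ge0$ on $(-\tau_2,\tau_2)$. In that case $\phi(0)=0$ is a minimum and $L\phi(0)\le0$, a contradiction. Hence $\phi\le0$ up to $\tau_1$. If $\tau_1$ is finite, (P1) gives $\phi\le0$ beyond it as well.

So $\phi\le0$ on $\R$. By \eqref{LM} and (M4), $\chi\le0$. Then $ds\psi=\chi+\gamma\phi\le0$, which contradicts $\psi(0)>0$. We have proved the key fact.

\begin{coll}\label{key}
In both cases, either $\phi(0)>0$ or $\Phi\equiv0$.
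\end{coll}

Two waves of elevation can be labelled so that $v(0)\le\tilde v(0)$. By Conclusion \ref{key} they coincide. This proves uniqueness.

For nondegeneracy, split a bounded solution of the linearized system into its even and odd parts, which are both solutions. The even part vanishes, by Conclusion \ref{key} with $r=0$ applied to it and to its negative. For the odd part $\Phi$, consider $tX-\Phi$ on $[0,\infty)$ with $t\in\R$. It is nonnegative for large $t$ by \eqref{X} and (M2), but not for very negative $t$. By (M3), $\Phi=tX$ for some $t$.

\medskip
{\bf 2.5 Existence at every supercritical velocity}

Let $\mathcal P$ be the convex set of parameters $(\alpha,b,\gamma,d,s)$ satisfying \eqref{H}, $b>0$ and $s>1$. Let $\mathcal E\subset\mathcal P$ be the subset where a wave of elevation exists. It is not empty: for $\alpha=b=\gamma=d=1$ and $s=\frac72$, substitution verifies the solution $v=2u=9\sech^2(\tau/2)$, of the type found in \cite{C98}.

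\emph{$\mathcal E$ is open in $\mathcal P$.} On even functions, $-\partial_\tau^2-f'(U):H^2\to L^2$ is a compact perturbation of an invertible operator. It is injective by nondegeneracy, and hence invertible. The implicit function theorem gives nearby solitary waves which depend analytically on the parameters. For them $m$ is small, so they are waves of elevation by Conclusion \ref{sign}.

\emph{$\mathcal E$ is closed in $\mathcal P$.} Let $U_n$ be waves whose parameters converge in $\mathcal P$. If $z=K_\rho y$ with $y\ge0$, then $z(\tau)\ge z(0)e^{-|\tau|/\sqrt\rho}$. This applies to $q$ by \eqref{q}, and to $v$ by \eqref{v} with $\rho=D/(ds^2-\alpha)$. Moreover,
$$dsu\ge q,\qquad dsu\ge\gamma v+(d-\gamma)K_dv .$$
Hence $u\ge k\,(q(0)+v(0))$ on $[-1,1]$, with $k>0$ independent of $n$. Inserting a fixed $y$ supported in $[-1,1]$ in \eqref{Mpos} bounds $q(0)+v(0)$. So the $U_n$ are uniformly bounded. Also $U_n(0)\notin[0,\delta]^2$, by (M2) on $\R$ with $\tilde U=0$, and $\delta$ can be taken independent of $n$.

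A subsequence therefore converges in $C^2_{\rm loc}$ to a nonzero even solution $U\ge0$ which is nonincreasing for $\tau>0$. Its limit $E$ at infinity satisfies $F=G=0$. We claim that $E=0$.

If not, then at $E$ we have $wv=u$ and $v=u(s-u/2)$. So $u,v,w>0$ and $w(s-u/2)=1$, which gives $w^2<1<h$. Thus $\det f'(E)=(w^2-h)/D<0$. The larger eigenvalue of $f'(E)$ is then a positive number $2\omega^2$. It has a positive left eigenvector $\ell$, because the off-diagonal entries are positive. Near $E$ we have $\ell f'\ge\omega^2\ell$, also for nearby parameters. For large $n$, $U_n$ stays near $E$ on arbitrarily long intervals in $(0,\infty)$. There $y=-\ell\cdot U_n'$ is positive and $-y''\ge\omega^2y$. Sturm's comparison theorem forbids this on an interval longer than $\pi/\omega$.

So $E=0$, and $U$ is a wave of elevation. It follows that $\mathcal E=\mathcal P$, and part (i) is proved for $b>0$ and $s>0$.

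\medskip
{\bf 2.6 Selection of the velocity by the height}

Let $\alpha=0$. By Subsections 2.4 and 2.5, the wave is an analytic function of $s$ with values in $H^2$. Differentiation of \eqref{ode} shows that $\Phi=(\partial_sv,\ \partial_su-u/s)$ solves \eqref{lin} with
$$r=\frac2s(v-\gamma v'')=\frac2s\Big[\Big(1-\frac\gamma b\Big)v+\frac{\gamma hu}{bs}\Big]>0 .$$
Thus $\Phi\not\equiv0$. By Conclusion \ref{key}, the height $H=v(0)$ satisfies $\partial_sH>0$.

As $s\to1$, the upper bounds of Subsection 2.5 remain uniform, since $\alpha=0$. Any limit of the waves is a bounded nonnegative solution with $s=1$. By \eqref{sum} it has $u=0$, and then $v=0$. So $H\to0$.

Suppose that $H$ stays bounded as $s\to\infty$, and put $W=u/s$. The test of \eqref{Mpos} used above gives $q(0)\le Cs^2$, so $W$ is bounded. By \eqref{q},
$$0\le W-K_d(\tfrac12W^2)\le H/s^2 .$$
From $v''(0)\le0$ we get $H\le(1+H)W(0)$. Together these inequalities give $W(0)\ge2-2(1+H)/s^2$. A subsequence of the $W$ thus converges locally uniformly to a nonzero even solution $W_\infty\ge0$ of $dW''=W-\frac12W^2$ which is nonincreasing for $\tau>0$. It equals $2$ or $3\sech^2(\tau/2\sqrt d)$.

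By \eqref{Mpos}, the operator $-d\partial_\tau^2+1-W_\infty$ is nonnegative. This is false for the constant $2$. It is also false for the second function, where the form at $y=W_\infty$ equals $-\frac12\int W_\infty^3$. Hence $H\to\infty$, and part (iv) follows.

\section{Velocity prohibitions and multiple solitary waves}

{\bf 3.1 Prohibition of slow non-cavitating waves}

Assume \eqref{H}. For $s=0$, the equation $\alpha u''=hu$ with $h>0$ forces $u=0$. Then $\gamma v''=v$ forces $v=0$. So no static wave is non-cavitating.

Now let $\alpha=0<b$ and $0<s\le1$, and suppose that a non-cavitating wave exists. By Subsection 2.1 it satisfies alternative (b). That is, $s<1$, $v$ has a negative minimum, and $h>s^2$ everywhere.

\emph{Case 1: $b=d$.} Multiplying the equations \eqref{ode} by $u'$ and $v'$ respectively, adding and integrating, we get
$$v'(\gamma v'-2bsu')=(v-su)^2+(h-s^2)u^2 .$$
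At the minimum of $v$ the left side vanishes and the right side is positive. This is a contradiction.

\emph{Case 2: $\gamma=0$.} The eigenvalues at the origin solve $s^2(1-b\lambda^2)(1-d\lambda^2)=1$. They are $\pm i\omega$ and $\pm\mu$, with $\omega,\mu>0$ and $b\mu^2>1$. By the reversible Lyapunov centre theorem \cite{Dev}, the two dimensional local centre manifold is filled with periodic orbits. An orbit which stays near the origin as $\tau\to-\infty$ approaches an orbit on that manifold exponentially \cite{Van}. So our wave lies on the one dimensional unstable manifold:
$$(v,u)\sim C\,\big(1,\ s(1-b\mu^2)\big)e^{\mu\tau}\qquad(\tau\to-\infty),\quad C\neq0,$$
with the corresponding behaviour of the derivatives.

If $C>0$, then initially $v,v'>0$ and $u,u'<0$. While these signs hold, \eqref{ode} gives $v''>0>u''$. So they hold for all $\tau$, and the solution does not decay.

If $C<0$, then initially $v,v'<0<u$. Let $\tau_1\le\infty$ be the first zero of $u$. Since $bsv''=sv-hu$ and $h>0$, we have $v,v'<0$ on $(-\infty,\tau_1)$. On this interval
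$$\Big(\frac{ds}2u'^2-\frac s2u^2+\frac16u^3+uv\Big)'=uv'<0 .$$
The bracket tends to $0$ at $-\infty$, and it would be nonnegative at a finite $\tau_1$. Hence $\tau_1=\infty$, so $v$ decreases on $\R$ and does not decay.

This proves part (iii) for $b>0$.

Positive depth is needed in part (ii). For $\alpha=\gamma=0$, $b=d=\frac16$ and $s=\frac52$, M.~Chen \cite{C98} found the solution
$$u=\tfrac{15}2S,\qquad v=\tfrac{15}2S-\tfrac{45}4S^2,\qquad S=\sech^2(3\tau/\sqrt{10}),$$
which has $h(0)<0$.

\medskip
{\bf 3.2 Two waves of elevation with the same velocity}

Let $\alpha=\gamma=0$ and $1<s^2<5/2$, and let $\epsilon=d/b>0$ be small. After rescaling $\tau$, only this ratio matters. We work with even continuous functions vanishing at infinity, with the supremum norm.

We shall construct two approximate solutions whose errors tend to zero with $\epsilon$. For each, the linearized problem with right side $g=(g_1,g_2)$ will satisfy
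\begin{equation}\label{est}
N:=\|\phi\|+\|\psi\|\le C\|g\|,
\end{equation}
with $C$ independent of small $\epsilon$. Since $s>1$, the linearization is a compact perturbation of an invertible operator, so \eqref{est} makes it invertible. The quadratic terms are uniformly bounded bilinear maps. The contraction principle then gives an exact solution at distance $o(1)$ from each approximation.

\emph{The first wave.} Take $b=1$ and $d=\epsilon$, and put
\begin{equation}\label{Q}
\begin{gathered}
Q(u)=(s-u)(s-\tfrac12u)-1=\tfrac12(u-u_-)(u-u_+),\\
u_\pm=\tfrac12\big(3s\pm\sqrt{s^2+8}\big).
\end{gathered}
\end{equation}
At $\epsilon=0$, in the region $u<s$, system \eqref{ode} is the scalar problem $sv''=uQ(u)$ with $v=su-\frac12u^2$. Its first integral is
$$\tfrac12sv'^2=\int_0^uyQ(y)(s-y)\,dy .$$
The integral increases on $(0,u_-)$ and decreases on $(u_-,s)$. At $u=s$ it equals $s^5/15-s^3/6<0$. So there is an even solitary wave $(v_0,u_0)$ with $\max u_0<s$. As an approximate solution it has the error $\epsilon su_0''$.

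The linearized problem at this wave is
$$-s\phi''+w\phi-h\psi=g_1,\qquad-\epsilon s\psi''+w\psi-\phi=g_2,\qquad\inf w>0 .$$
The first equation gives $\|\phi\|_{C^2}\le C(N+\|g\|)$. The function $\zeta=\psi-\phi/w$ solves $-\epsilon s\zeta''+w\zeta=g_2+\epsilon s(\phi/w)''$. By the maximum principle, $\|\zeta\|\le C(\|g\|+\epsilon N)$. Finally,
$$-s\phi''+(w-h/w)\phi=g_1+h\zeta .$$
The operator on the left is the linearization of the scalar problem. Its potential tends to $s-1/s>0$, and its kernel is spanned by the odd function $v_0'$. So it is invertible on even functions. Thus $N\le C(\|g\|+\epsilon N)$, which gives \eqref{est}.

\emph{The second wave.} Take $d=1$ and $b=1/\epsilon$, and write \eqref{ode} as
$$sv=K_b(u+uv),\qquad su=K_1(v+\tfrac12u^2).$$
The pair $(0,u_1)$ with $u_1=3s\sech^2(\tau/2)$ solves the second equation. For bounded $y$ we have
\begin{equation}\label{small}
\|K_b(u_1y)\|\le\tfrac12\sqrt\epsilon\,\|u_1\|_{L^1}\|y\|,
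\end{equation}
so the error in the first equation is $O(\sqrt\epsilon)$. The linearized problem is
$$s\phi-K_b(\psi+u_1\phi)=g_1,\qquad s\psi-K_1(\phi+u_1\psi)=g_2 .$$
The map $\psi\mapsto s\psi-K_1(u_1\psi)$ is invertible on even functions, since its kernel is spanned by $u_1'$. Hence $\|\psi\|\le C(\|\phi\|+\|g\|)$. Substituting the second equation in the first gives
$$(s^2-K_bK_1)\phi=sg_1+K_bg_2+sK_b(u_1\phi)+K_1K_b(u_1\psi).$$
By \eqref{small}, $(s^2-1)\|\phi\|\le C(\|g\|+\sqrt\epsilon N)$, and \eqref{est} follows.

For small $\epsilon$ both exact solutions are non-cavitating. By Conclusion \ref{sign} they are waves of elevation. They are distinct, because $\max u<s$ for the first and $\max u\to3s$ for the second. This proves the last assertion of the Theorem. It applies to family (B) with $\theta$ close to $1$.

\medskip
{\bf 3.3 All solitary waves of the two-parameter model}

Let $b=\gamma=0$ and $d>0$, and let $\kappa=\alpha/d$ be any real number. We impose no sign condition on the wave, and use the particle reduction of \cite{CLL}. For $s>0$, eliminating $v=su-\frac12u^2-dsu''$ gives $ds(u_*-u)u''=uQ(u)$, where $u_*=s-\kappa/s$. Thus
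\begin{equation}\label{newton}
u''=g(u):=\frac{u(u-u_-)(u-u_+)}{2ds\,(u_*-u)} .
\end{equation}
A smooth solution can take the value $u_*$ only when the denominator cancels. The reduced equation then holds everywhere by continuity.

Put $V(u)=-\int_0^ug$. There is at most one solitary wave on each side of $u=0$. It exists exactly when $g(0)=0$ and, on that side, $V$ is negative and regular up to a simple zero.

From \eqref{Q} we have $u_-<s$, $u_+>2s$ and $u_-u_+=2(s^2-1)$. Also
$$Q(u_*)=\frac{\kappa^2-(2-\kappa)s^2}{2s^2}.$$
Put $s_*=\kappa/\sqrt{2-\kappa}$ for $0<\kappa<2$, and $s_*=\infty$ for $\kappa\ge2$. It follows that
\begin{equation}\label{order}
u_*<u_-\quad\Longleftrightarrow\quad\kappa>0\ \text{ and }\ s<s_* .
\end{equation}

\emph{Case 1: $s>1$.} Here $u_->0$. If $u_*<0$ the origin is a centre, and if $u_*=0$ then $g(0)\ne0$. So let $u_*>0$. Then $g<0$ for all $u<0$, and no wave is negative. On the positive side there are four possibilities.
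\begin{itemize}
\item If $u_*<u_-$, then $g>0$ up to the pole, and there is no wave.
\item If $u_*=u_-$, then $g=u(u_+-u)/(2ds)$, and there is a $\sech^2$ wave.
\item If $u_-<u_*<u_+$, then $V$ increases to $+\infty$ on $(u_-,u_*)$, and there is a wave.
\item If $u_*\ge u_+$, there is a wave with $\max u<u_+$.
\end{itemize}
To see the last claim, note that $1/(u_*-u)$ increases on $(0,u_+)$, while the numerator in \eqref{newton} changes from positive to negative at $u_-$. Hence
$$-2ds\,V(u_+)<\int_0^{u_+}\frac{u(u-u_-)(u-u_+)}{u_*-u_-}\,du=\frac{u_+^3(2u_--u_+)}{12(u_*-u_-)}<0 .$$

\emph{Case 2: $0<s<1$.} Here $u_-<0$. As in Case 1, the behaviour at the origin excludes $u_*\ge0$. So a wave requires $u_*<0$, that is, $s^2<\kappa$. Then $g>0$ on $(0,u_+)$, and beyond $u_+$ it is negative and tends to $-\infty$. So there is a positive wave. On the negative side, if $u_*\ge u_-$ then $g<0$ on the whole accessible interval, and there is no wave. If $u_*<u_-$, then $g>0$ on $(u_*,u_-)$ and $V\to+\infty$ at $u_*$, so there is a negative wave.

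\emph{Case 3: $s=1$.} Here $g=u^2(3-u)/[2d(u+\kappa-1)]$. If $\kappa<1$, then $g<0$ for small $u>0$ and for all $u<0$, so there is no wave. If $\kappa\ge1$, there is a positive wave and no negative one. Its decay is exponential for $\kappa=1$ and algebraic for $\kappa>1$.

\emph{Case 4: $s=0$.} Now \eqref{ode} gives $v=-\frac12u^2$ and $\alpha u''=u-\frac12u^3$. The waves are $u=\pm2\sech(\tau/\sqrt\alpha)$ if $\alpha>0$, and there are none otherwise.

These cases also settle the Theorem for $b=0$, where \eqref{H} means $\gamma=0$ and $0\le\kappa\le1$. For $s>1$ we then have $u_*>u_-$, and the unique wave satisfies $0<u<u_*$. By \eqref{v},
$$v=\frac{(d-\alpha)su+\frac12\alpha u^2}{ds(u_*-u)},$$
which is a positive increasing function of $u$. The linearized system reduces to $\psi''=g'(u)\psi$, whose bounded solutions are multiples of $u'$ by constancy of the Wronskian. For $\alpha=0$ and $s\le1$ there is no wave at all.

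Combining the four cases with \eqref{order} gives Table 1.

\begin{center}
{\bf Table 1.} Velocities $s\ge0$ of the solitary waves of family (A).\\
Each listed velocity carries exactly one wave of the stated sign.

\medskip
\begin{tabular}{|c|c|c|}
\hline\hline
model & wave with $u>0$ & wave with $u<0$\\ \hline\hline
$\kappa\le0$ & $s>1$ & none\\ \hline
$0<\kappa<1$ & $s<\sqrt\kappa$ or $s>1$ & $s<s_*$\\ \hline
$\kappa=1$ & all $s$ & $s<1$\\ \hline
$1<\kappa<2$ & $s\le1$ or $s\ge s_*$ & $s<1$\\ \hline
$\kappa\ge2$ & $s\le1$ & $s<1$\\ \hline\hline
\end{tabular}
\end{center}

\medskip
Two of these families are missing from the table of \cite{CLL}. For $1<\kappa<2$ that table prohibits all $s>1$. In fact the explicit wave found in \cite{CLL} at $s=s_*$ is the slowest member of a family which covers all $s\ge s_*$. For $0<\kappa<1$ there is a second right moving wave, with $u<0$, whenever $0<s<s_*$. For the bottom velocity model this range is $0<s<1/\sqrt{15}$.

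\section{Summary and discussions}

Throughout the class \eqref{H}, a solitary wave of elevation exists exactly for $|s|>1$, and it is unique and nondegenerate. For the BBM--BBM and Bona--Smith systems these are all the solitary waves with positive depth. The right moving ones form a single analytic curve, on which each positive height occurs once. For the two-parameter model with $d>0$, Table 1 counts all solitary waves.

The condition $b\le d$ enters the uniqueness proof through the inequality $ds\,M\ge L$, and Subsection 3.2 shows that some condition of this kind is necessary. The coupled BBM systems all have the same formal accuracy, yet they do not all have the same number of waves of elevation.

Several questions are not settled here. We have not found the largest ratio $b/d$ for which uniqueness holds at all velocities. Non-cavitating waves that are not of elevation are classified only in the cases covered by (ii), (iii) and Table 1. Nondegeneracy is a usual ingredient of stability theory, but we make no claim about the stability of these waves.

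\begin{thebibliography}{99}
\bibitem{BCS} J. L. Bona, M. Chen and J.-C. Saut, {\sl J. Nonlinear Sci.} 12: 283 (2002).
\bibitem{CLL} C.-L. Chen, S.-y. Lou and Y.-S. Li, Solitary wave solutions and their velocity selections and prohibitions for a general Boussinesq type fluid model, arXiv:nlin/0211031.
\bibitem{BS} J. L. Bona and R. Smith, {\sl Math. Proc. Camb. Phil. Soc.} 79: 167 (1976).
\bibitem{LS} J. Li and Z. Shi, {\sl J. Nonlinear Model. Anal.} 7: 1125 (2025).
\bibitem{T81} J. F. Toland, {\sl Math. Proc. Camb. Phil. Soc.} 90: 343 (1981).
\bibitem{T84} J. F. Toland, Uniqueness and a priori bounds for certain homoclinic orbits of a Boussinesq system modelling solitary water waves, {\sl Comm. Math. Phys.} 94: 239 (1984).
\bibitem{T86} J. F. Toland, {\sl Proc. Sympos. Pure Math.} 45, Part 2: 447 (1986).
\bibitem{C00} M. Chen, Solitary-wave and multi-pulsed traveling-wave solutions of Boussinesq systems, {\sl Appl. Anal.} 75: 213 (2000).
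\bibitem{DM} V. A. Dougalis and D. E. Mitsotakis, Theory and numerical analysis of Boussinesq systems: a review, in {\sl Effective Computational Methods for Wave Propagation} (Chapman \& Hall/CRC, 2008).
\bibitem{BC} J. L. Bona and H. Chen, {\sl Discrete Contin. Dyn. Syst. Ser. B} 2: 313 (2002).
\bibitem{CJ} R. M. Chen and J. Jin, Global bifurcation of solitary waves to the Boussinesq $abcd$ system, arXiv:2103.10812.
\bibitem{Din} E. Dinvay, Travelling waves in the Boussinesq type systems, arXiv:2011.09543.
\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, {\sl Comm. Math. Phys.} 68: 209 (1979).
\bibitem{BuS} J. Busca and B. Sirakov, {\sl J. Differential Equations} 163: 41 (2000).
\bibitem{BN} H. Berestycki and L. Nirenberg, {\sl Bol. Soc. Brasil. Mat.} 22: 1 (1991).
\bibitem{Lop} O. Lopes, Uniqueness of a symmetric positive solution to an ODE system, {\sl Electron. J. Differential Equations} (2009).
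\bibitem{CW} R. Chen and J. Wang, Uniqueness and nondegeneracy of positive solutions for a quadratic Schr\"odinger system, arXiv:2612.05010.
\bibitem{C98} M. Chen, Exact traveling-wave solutions to bidirectional wave equations, {\sl Int. J. Theor. Phys.} 37: 1547 (1998).
\bibitem{Dev} R. L. Devaney, {\sl Trans. Amer. Math. Soc.} 218: 89 (1976).
\bibitem{Van} A. Vanderbauwhede, {\sl Dynamics Reported} 2: 89 (1989).
\end{thebibliography}
\end{document}
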